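\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bff}{\mathbf f}
\newcommand{\tD}{\widetilde D}
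\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}

\title[A short proof of the Green-Tao theorem for curves]{A short proof of the Green-Tao theorem for affine curves over $\mathbb F_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2021 Kai proved the Green-Tao theorem for the prime elements of the coordinate ring of an affine curve over a finite field.
We give a short proof of his theorem in its full form, starting from the density Hales-Jewett, Riemann-Roch and Chebotarev theorems.
There are two main simplifications.
The Goldston-Y{\i}ld{\i}r{\i}m estimate is replaced by a finite expansion of Selberg's sieve weight.
The relative Szemer\'edi theorem is proved by writing down a bounded function that nearly covers the given sparse set, with no use of hypergraph removal or of the dense model theorem.
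\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our subject is the following theorem, together with its density versions.

\begin{theorem}[Kai \cite{Kai}]\label{thm:intro}
Let $\cO_0$ be a finitely generated $\Fp$-algebra which is a domain of transcendence degree $1$.
Then $\cO_0$ has affine subspaces of every finite dimension that consist of prime elements.
\end{theorem}

Let $\cO$ be a Dedekind domain, not a field, finitely generated over $\Fp$.
Write $\Fq$ for its field of constants and $C$ for the complete non-singular curve containing $\Spec\cO$.
The set $\Sigma:=C\setminus\Spec\cO$ is finite and non-empty.
As in \cite{Kai}, for $\alpha\in\cO$ and $A\subset Y\subset\cO$ we put
\[
\|\alpha\|:=\max_{v\in\Sigma}q^{-v(\alpha)\deg v},\qquad
A_{\le N}:=\{\alpha\in A\mid\|\alpha\|\le N\},\qquad
\bar\delta_Y(A):=\limsup_{N\to\infty}\frac{|A_{\le N}|}{|Y_{\le N}|}.
\]

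\begin{definition}
Let $\fa\subset\cO$ be a non-zero ideal.
A \emph{prime element of $\fa$} is an $\alpha\in\fa$ such that $\alpha\cO=\fa\fp$, or equivalently $\fa/\alpha\cO\cong\cO/\fp$, for a maximal ideal $\fp$.
These elements form a set $\cP_\fa$.
\end{definition}

\begin{theorem}[Green-Tao theorem in positive characteristic]\label{thm:main}
Let $t\in\cO\setminus\Fq$, let $\fa\subset\cO$ be a non-zero ideal, and let $S\subset\fa$ be finite.
If $A\subset\cP_\fa$ satisfies $\bar\delta_{\cP_\fa}(A)>0$, then
\[
aS+\beta\subset A\qquad\text{for some }a\in\Fp[t]\setminus\{0\}\text{ and }\beta\in\fa .
\]
\end{theorem}

This contains the main theorem of \cite[\S5]{Kai}, where $a$ is found in $\Fq[t]$ for a specially constructed $t$.
When $S$ is a vector subspace, it shows that $A$ contains affine subspaces of every finite dimension.

\subsection{Overview of the proof}

The theorem of Green and Tao \cite{GT08} was carried over to $\mathbb Z[\sqrt{-1}]$ by Tao \cite{Tao}, to $\Fq[t]$ by L\^e \cite{Le}, and to number fields by Kai, Mimura, Munemasa, Seki and Yoshino \cite{KMMSY}.
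For general curves the only earlier proof we know is that of \cite{Kai}, which adapts \cite{KMMSY}.
Over $\mathbb Z$, density bounds strong enough to apply directly to the primes have recently been announced \cite{OAI}; we know of no counterpart for the patterns in Theorem \ref{thm:main}.

The simplest version of the Green-Tao method known to us is the one presented for $\mathbb Z$ by Conlon, Fox and Zhao \cite{CFZ14}, following \cite{CFZ15,Zhao}.
It takes Szemer\'edi's theorem as given and has three parts: a dense model theorem, a counting lemma, and an estimate of Goldston-Y{\i}ld{\i}r{\i}m type.
We keep the Cauchy-Schwarz arguments behind the counting lemma and dispense with the other two parts.
\begin{itemize}
\item \emph{Transference} (\S\ref{sec:Sz}).
The dense model theorem approximates a sparse function $f$ by a bounded one, by way of the Hahn-Banach and Weierstrass theorems \cite{Gowers,RTTV}.
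It turns out to be enough to \emph{cover} $f$.
If $f$ supports few copies of $S$, then most of its mass lies where its dual function $D$ is small.
Thus, after normalization, $(1-D)^K$ is a bounded function that nearly covers $f$ and takes part in few copies of $S$.
Doing this once for each point of $S$ contradicts the dense theorem.
\item \emph{The pseudorandom measure} (\S\ref{sec:weight}).
We expand Selberg's weight in products of local functions of mean zero.
In a correlation, a prime $\fp$ then contributes only if it occurs at least twice, which usually costs a factor $|\cO/\fp|^{-2}$.
So the triangle inequality suffices, and no smooth cutoff, Fourier integral or zeta function appears.
The estimate holds for \emph{every} tuple of distinct shifts.
For this reason the structure of $\cO$ as an $\Fq[t]$-module plays no role.
\end{itemize}
Table \ref{table} compares the result with \cite{Kai}.
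Beyond basic commutative algebra we quote three results: the Riemann-Roch formula \eqref{eq:RR}, the density Hales-Jewett theorem (Theorem \ref{thm:DHJ}) and Chebotarev's theorem (Theorem \ref{thm:Cheb}).
The second stands in for Szemer\'edi's theorem and is applied only to sets of positive density.
The third serves only to count prime elements.

\begin{table}[ht]
\small
\begin{tabular}{lll}
\toprule
 & \cite{Kai} & this article\\
\midrule
subring & special $t$, equivalence of norms & any non-constant $t$\\
transference & quotes relative hypergraph removal & proved from the dense case\\
correlations & Fourier integrals, pole of $\zeta_\cO$ & a finite expansion\\
counting prime elements & Chebotarev, unit lattice, fundamental domain & Chebotarev\\
\bottomrule
\end{tabular}
\medskip
\caption{The two proofs}\label{table}
\end{table}

Several ideas are borrowed.
The overall strategy, the $W$-trick, dual functions and the weighted Cauchy-Schwarz argument come from \cite{GT08}.
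Lemma \ref{lem:densify} is the densification step of \cite{CFZ15}.
Our formulation of it and of Lemma \ref{lem:CS} is close to those of Tao-Ziegler \cite{TZ} and Shao \cite[\S2]{Shao}.
Enclosing a pattern-free set in a structured set with few patterns is the principle of the container method \cite{BMS,ST}.
The expansion of Selberg's weight in Lemma \ref{lem:expansion} is known over $\mathbb Z$ from the enveloping sieve of Ramar\'e and Ruzsa \cite{RR}; see \cite[Proposition 3.1]{GT06}.
(Correlation estimates for that weight are considered, and set aside, in the appendix of \cite{GT06}.)
Large moduli $W$ have been used before, for instance in \cite{HdR}.
What we have not found in the literature is the covering argument of \S\ref{sec:cover} and the proof of pseudorandomness in \S\ref{sec:correlation}.

\subsection*{Notation}
We write $\E(f(x)\mid x\in X)$, or just $\E f$, for an average over a finite set, and $\ip fh:=\E(fh)$.
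The symbols $o(\cdot)$, $O(\cdot)$ and $\gg$ refer to $N\to\infty$, and $N$ is always assumed large.
Implied constants and rates may depend on the fixed data, such as $\cO,\fa,t,S$ and $A$.

\section{Consequences of the Riemann-Roch formula}\label{sec:algebraic}

Let $g$ be the genus of $C$.
For a divisor $E$, let $L(E)$ consist of $0$ and the rational functions $\alpha$ with $\dv\alpha+E\ge0$.
The Riemann-Roch theorem \cite[Theorem 5.4 and its corollaries]{Rosen} gives
\begin{equation}\label{eq:RR}
|L(E)|=q^{\deg E+1-g}\qquad\text{if }\deg E\ge 2g .
\end{equation}
We identify the non-zero ideals of $\cO$ with the effective divisors supported outside $\Sigma$, so that $|\fa/\fa\fb|=q^{\deg\fb}$.
A \emph{prime} means a maximal ideal of $\cO$.
Put
\[
E_N:=\sum_{v\in\Sigma}\Bigl\lfloor\frac{\log_qN}{\deg v}\Bigr\rfloor v-\fa,
\qquad n:=\deg E_N=|\Sigma|\log_qN+O(1).
\]
Then $(\fa\fb)_{\le N}=L(E_N-\fb)$ for every non-zero ideal $\fb$.
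In particular $\fa_{\le N}$ is a group of order $q^{n+1-g}$.
Let $r$ be the degree of the polar divisor of $t$.

\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item If $\fb,\fc$ are coprime and $\deg(\fb\fc)\le n-2g$, then the reduction map $(\fa\fb)_{\le N}\to\fa/\fa\fc$ is surjective.
\item If $0\ne\alpha\in\fa_{\le N}$, then the ideal $\alpha\fa^{-1}$ has degree at most $n$.
Any given ideal arises from at most $q(n+1)^{|\Sigma|}$ such $\alpha$.
\item Every prime of degree $j$ divides $t^{q^j}-t$.
There are at most $rq^j/j$ primes of degree $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel is $(\fa\fb\fc)_{\le N}$, which has index $q^{\deg\fc}$ by \eqref{eq:RR}.

(2) The divisor $\dv\alpha+E_N$ is effective of degree $n$, and its part outside $\Sigma$ is $\alpha\fa^{-1}$.
There are at most $(n+1)^{|\Sigma|}$ possibilities for its part on $\Sigma$, and $\dv\alpha$ determines $\alpha$ up to $\Fq^*$.

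(3) The residue field has $q^j$ elements, and the divisor of zeros of $t^{q^j}-t$ has degree $rq^j$.
\end{proof}

\section{The relative Szemer\'edi theorem}\label{sec:Sz}

Fix a finite set $S\subset\cO$ with $k:=|S|\ge2$, and put
\begin{equation}\label{eq:m}
l:=k(k-1),\qquad m:=k2^{l},\qquad \kappa:=2^{k-1}.
\end{equation}
Suppose that for each $N$ in an unbounded set we are given finite additive subgroups $X,V\subset\cO$ with $XS\subset V$, and a function $\nu\colon V\to\R_{\ge0}$.
For a family $\bff=(f_s)_{s\in S}$ of real functions on $V$, set
\[
T(\bff):=\E\Bigl(\prod_{s\in S}f_s(y+as)\Bigm| y\in V,\ a\in X\Bigr).
\]

\begin{definition}\label{def:pseudo}
A \emph{form} is an expression $\ell(x)=c_1x_1+\dots+c_dx_d$ with all $c_i\in S-S$.
We call $\nu$ \emph{pseudorandom} if every fixed list of $j\le m$ distinct forms $\ell_1,\dots,\ell_j$ satisfies
\[
\E\Bigl(\prod_{i=1}^j\nu(y+\ell_i(x))\Bigm| y\in V,\ x\in X^d\Bigr)=1+o(1).
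\]
\end{definition}

We use this as follows.
In the average of a product of at most $m$ factors $(\nu\pm1)(y+\ell_i(x))$ with distinct forms, $\nu$ may be replaced by $1$ at the cost of $o(1)$.
To see this, multiply out.

\begin{theorem}\label{thm:Sz}
For each $\delta>0$ there is a $\gamma=\gamma(k,\delta)>0$ with the following property.
If $\nu$ is pseudorandom and $N$ is large, then every $f$ with $0\le f\le\nu$ and $\E f\ge\delta$ satisfies $T(f,\dots,f)>\gamma$.
\end{theorem}

\subsection{The dense case}

A \emph{combinatorial line} in $S^L$ is a set of $k$ words obtained by fixing the letters outside a non-empty set of positions and filling those positions with one common, variable letter.

\begin{theorem}[Density Hales-Jewett theorem \cite{FK}; see \cite{DKT} for a short proof]\label{thm:DHJ}
For each $\eta>0$ there is an $L=L(k,\eta)$ such that every subset of $S^L$ of density at least $\eta$ contains a combinatorial line.
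\end{theorem}

\begin{corollary}\label{cor:dense}
For each $\delta>0$ there is a $c(k,\delta)>0$ such that every $\chi\colon V\to[0,1]$ with $\E\chi\ge\delta$ satisfies $T(\chi,\dots,\chi)\ge c(k,\delta)$.
\end{corollary}

\begin{proof}
We average in the manner of Varnavides \cite{Var}.
The set $B:=\{\chi\ge\delta/2\}$ has density at least $\delta/2$.
Let $L:=L(k,\delta/4)$, choose $y\in V$ and $a_1,\dots,a_L\in X$ uniformly and independently, and map $S^L$ to $V$ by $\sigma\mapsto y+\sum_ia_i\sigma_i$.
The preimage of $B$ has expected density at least $\delta/2$.
So with probability at least $\delta/4$ it has density at least $\delta/4$, and then it contains a line.
There are at most $(k+1)^L$ lines.
Each is mapped to a set $y'+aS$ with $(y',a)$ uniform in $V\times X$.
Hence $T(1_B,\dots,1_B)\ge\frac\delta4(k+1)^{-L}$, and we conclude by $\chi\ge\frac\delta21_B$.
\end{proof}

\subsection{Dual functions}

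From now on $\nu$ is pseudorandom.
The \emph{dual function} of a family $\bff$ at $s\in S$ is
\[
D_s\bff(y):=\E\Bigl(\prod_{u\in S\setminus\{s\}}f_u(y+(u-s)a)\Bigm|a\in X\Bigr).
\]
It does not depend on $f_s$, and $T(\bff)=\ip{f_s}{D_s\bff}$.
Call a function $f$ \emph{bounded} if $|f|\le1$, and \emph{tame} if $|f|\le\nu+1$.
A \emph{bounded dual} (resp.\ \emph{tame dual}) is a dual function of a family of bounded (resp.\ tame) functions.
We write $\tD:=\max\{-\kappa,\min\{D,\kappa\}\}$ for the truncation of $D$.

Our aim is Proposition \ref{prop:orthogonal}, by which $\nu-1$ is almost orthogonal to polynomials in truncated tame duals.
All error terms in this subsection are uniform in the functions involved.

\begin{lemma}\label{lem:CS}
Let $D$ be a tame dual, and let $\phi$ be a product of any number of bounded duals.
Then
\[
\text{\rm(1)}\ \ \ip{\nu+1}{(D-\tD)^2}=o(1),\qquad
\text{\rm(2)}\ \ \ip{\nu-1}{D^2}=o(1),\qquad
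\text{\rm(3)}\ \ \ip{\nu-1}{\phi}=o(1).
\]
\end{lemma}

\begin{proof}
(1) Let $D=D_s\bff$ and $D^*:=D_s(\nu+1,\dots,\nu+1)$.
Since $|D|\le D^*$, we have $|D-\tD|\le|D^*-\kappa|$.
The $2k-1$ forms $0$, $(u-s)a_1$, $(u-s)a_2$ with $u\ne s$ are distinct.
Hence $\ip{\nu+1}{(D^*)^j}=2\kappa^j+o(1)$ for $j=0,1,2$, and so $\ip{\nu+1}{(D^*-\kappa)^2}=o(1)$.

(2), (3) Both inner products have the shape
\[
Q_0=\E\Bigl((\nu-1)(y)\prod_{j=1}^J\prod_{u\ne s_j}f_{j,u}\bigl(y+(u-s_j)a_j\bigr)\Bigm|y\in V,\ a_1,\dots,a_J\in X\Bigr).
\]
In (2) we have $J=2$ and the $f_{j,u}$ are tame.
In (3), $J$ is arbitrary and they are bounded.
Introduce a variable $x_{s,s'}\in X$ for each of the $l$ ordered pairs of distinct elements of $S$.
The average is unchanged if we translate $y$ by $\ell_0:=\sum_{s\neq s'}(s-s')x_{s,s'}$, translate $a_j$ by $\sum_{s'\ne s_j}x_{s_j,s'}$, and average over the new variables as well.
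The argument of $f_{j,u}$ becomes $y+\ell_{j,u}$, where
\[
\ell_{j,u}=(u-s_j)a_j+\sum_{s'\ne s_j}(u-s')x_{s_j,s'}+\sum_{s\ne s_j}\sum_{s'\ne s}(s-s')x_{s,s'} .
\]
Thus $\ell_0$ involves exactly the $l$ new variables, while $\ell_{j,u}$ involves exactly $a_j$ and the new variables other than $x_{s_j,u}$.

Rename the new variables $x_1,\dots,x_l$.
Put $F_0:=(\nu-1)(y+\ell_0)$.
For $1\le i\le l$, let $F_i$ be the product of the factors $f_{j,u}(y+\ell_{j,u})$ whose form omits $x_i$.
In case (2) let $w_i$ be the same product with $\nu+1$ in place of each $f_{j,u}$, and in case (3) let $w_i:=1$.
Then $|F_i|\le w_i$, and neither $F_i$ nor $w_i$ depends on $x_i$.
Take two independent copies $x_i^0,x_i^1$ of each $x_i$, and set
\[
Q_i:=\E\prod_{\omega\in\{0,1\}^i}\bigl(F_0\sqrt{w_1\cdots w_i}\,F_{i+1}\cdots F_l\bigr)^{(\omega)}\qquad(0\le i\le l),
\]
where $(\omega)$ indicates that $x_1,\dots,x_i$ are replaced by $x_1^{\omega_1},\dots,x_i^{\omega_i}$.
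For $i=0$ this agrees with the earlier $Q_0$.

In $Q_{i-1}$, take the factors $F_i^{(\omega)}$ outside the average over $x_i$, and call the remaining average over $x_i$ by the name $H$.
With $w:=\prod_{\omega\in\{0,1\}^{i-1}}w_i^{(\omega)}$, the Cauchy-Schwarz inequality gives
\[
Q_{i-1}^2\le\bigl(\E(w|H|)\bigr)^2\le\E w\cdot\E(wH^2)=\E w\cdot Q_i .
\]
In $Q_l$ the square roots pair up, because $w_i^{(\omega)}$ does not depend on $\omega_i$.
So $Q_l$ is the average of a product of $2^l$ factors $\nu-1$ and at most $2(k-1)2^{l-1}$ factors $\nu+1$, at most $m$ in all.
Their forms are distinct, since no two involve the same set of variables.
Hence $Q_l=o(1)$.
For the same reason $\E w=O(1)$ at each step, and therefore $Q_0=o(1)$.
In case (3) neither $Q_l$ nor $w=1$ depends on $\phi$, so the bound is uniform in $J$ too.
\end{proof}

\begin{lemma}\label{lem:densify}
Let $\bff$ be a family of tame functions and let $u\in S$.
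One can replace $f_u$ by a bounded function so that the new family $\bff'$ satisfies $T(\bff)^2\le12\kappa\,T(\bff')+o(1)$.
\end{lemma}

\begin{proof}
Put $D:=D_u\bff$ and $f'_u:=\sgn D$, so that $T(\bff')=\E|D|$.
By the Cauchy-Schwarz inequality, the bound $\E(\nu+1)\le3$ and Lemma \ref{lem:CS}(2),
\[
T(\bff)^2\le\ip{\nu+1}{|D|}^2\le3\ip{\nu+1}{D^2}=6\,\E (D^2)+o(1).
\]
Now use $D^2\le2\kappa|D|+2(D-\tD)^2$ and Lemma \ref{lem:CS}(1).
\end{proof}

\begin{proposition}\label{prop:orthogonal}
Fix $j\ge0$.
If $D_1,\dots,D_j$ are tame duals and $\phi$ is a (possibly empty) product of bounded duals, then $\ip{\nu-1}{\tD_1\cdots\tD_j\,\phi}=o(1)$.
\end{proposition}

\begin{proof}
We use induction on $j$, the case $j=0$ being Lemma \ref{lem:CS}(3).
For $j\ge1$ the function
\[
h:=\kappa^{1-j}(\nu-1)\tD_1\cdots\tD_{j-1}\,\phi
\]
is tame, and we must show $\ip h{\tD_j}=o(1)$.
Write $D_j=D_s\bff$, where we are free to take $f_s=h$.
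By Lemma \ref{lem:CS}(1) and the Cauchy-Schwarz inequality,
\[
\ip h{\tD_j}=\ip h{D_j}+o(1)=T(\bff)+o(1).
\]
Apply Lemma \ref{lem:densify} at each $u\ne s$ in turn.
For the last family so obtained, the value of $T$ is $\ip h{D'}$ with $D'$ a bounded dual.
This is $o(1)$ by the induction hypothesis with $\phi D'$ in place of $\phi$.
Going back through the $k-1$ inequalities, we get $T(\bff)=o(1)$.
\end{proof}

\subsection{The covering argument}\label{sec:cover}

\begin{proof}[Proof of Theorem \ref{thm:Sz}]
Choose a positive integer $M$ with $k/M\le\delta/4$ and $\kappa/M<c(k,\delta/2)$.
Put $K_i:=M^{k+1-i}$ for $0\le i\le k$, and $\gamma:=\kappa/K_0$.
Suppose that $T(f,\dots,f)\le\gamma$.

Number the elements of $S$.
We replace the $k$ copies of $f$, one at a time, by functions $\chi_i\colon V\to[0,1]$.
Given $\chi_1,\dots,\chi_{i-1}$, let $D_i\ge0$ be the dual function of $(\chi_1,\dots,\chi_{i-1},f,\dots,f)$ at the $i$-th element, and define
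\[
\chi_i:=\bigl(1-\tD_i/\kappa\bigr)^{K_i}.
\]
For $0\le x\le 1$ we have $x(1-x)^{K_i}\le1/K_i$ and $1-(1-x)^{K_i}\le K_ix$.
As $\chi_i$ vanishes where $D_i\ne\tD_i$, it follows that
\begin{equation}\label{eq:cover}
\chi_iD_i\le\kappa/K_i\qquad\text{and}\qquad1-\chi_i\le K_iD_i/\kappa .
\end{equation}
Let $T_i:=T(\chi_1,\dots,\chi_i,f,\dots,f)$, so that $T_i=\ip{\chi_i}{D_i}$ and $T_{i-1}=\ip f{D_i}$ for $i\ge1$.
The first inequality in \eqref{eq:cover} gives $T_i\le\kappa/K_i$ for $i\ge1$, and this holds for $i=0$ by assumption.
The second then gives
\[
\ip f{1-\chi_i}\le K_iT_{i-1}/\kappa\le K_i/K_{i-1}=1/M .
\]

The product $\chi:=\chi_1\cdots\chi_k$ is a fixed polynomial in $\tD_1,\dots,\tD_k$, and $1-\chi\le\sum_i(1-\chi_i)$.
By Proposition \ref{prop:orthogonal},
\[
\E\chi+o(1)=\ip\nu\chi\ge\ip f\chi\ge\delta-k/M\ge3\delta/4 .
\]
For large $N$, Corollary \ref{cor:dense} now yields
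\[
c(k,\delta/2)\le T(\chi,\dots,\chi)\le T_k\le\kappa/M,
\]
contrary to the choice of $M$.
\end{proof}

\section{Selberg's weight}\label{sec:weight}

We return to the notation of \S\ref{sec:algebraic} and fix an integer $m\ge1$.
Let $z$ be the largest integer with $q^z\le n/\sqrt{\log n}$.
Then
\begin{equation}\label{eq:z}
q^z=o(n)\qquad\text{and}\qquad n=o(zq^z).
\end{equation}
Set
\[
W:=\prod_{j=1}^z(t^{q^j}-t)\in\Fp[t],\qquad V:=(W\fa)_{\le N},\qquad R:=\frac n{4m}.
\]
As a polynomial in $t$, the element $W$ has degree at most $2q^z$, so $\deg(W\cO)\le2rq^z=o(n)$.

Let $\cI$ be the set of square-free ideals coprime to $W$ and of degree at most $R$, and let $\cQ$ be the set of primes in $\cI$.
For $\fp\in\cQ$ and $y\in\fa$, put
\[
\rho_\fp:=\frac1{q^{\deg\fp}-1},\qquad
e_\fp(y):=\begin{cases}-1&\text{if }y\in\fa\fp,\\ \rho_\fp&\text{otherwise.}\end{cases}
\]
Thus $e_\fp$ is a function on $\fa/\fa\fp$ of mean zero, with $|e_\fp|\le1$.
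By Lemma \ref{lem:algebra}(3), every $\fp\in\cQ$ has degree greater than $z$, and
\begin{equation}\label{eq:rho}
\rho_\fp\le q^{-z},\qquad\sum_{\fp\in\cQ}\rho_\fp\le\sum_{1\le j\le R}\frac{2r}j=O(\log n).
\end{equation}
For a product $\fd$ of distinct primes of $\cQ$, write $\#\fd$ for the number of its prime factors, and put $\rho_\fd:=\prod_{\fp\mid\fd}\rho_\fp$ and $e_\fd:=\prod_{\fp\mid\fd}e_\fp$.

\begin{definition}
\emph{Selberg's weight} $\lambda\colon\fa\to\R_{\ge0}$ is
\[
\lambda:=\frac1G\Bigl(\sum_{\fd\in\cI}e_\fd\Bigr)^2,\qquad\text{where }G:=\sum_{\fd\in\cI}\rho_\fd .
\]
\end{definition}

\begin{lemma}\label{lem:G}
If $y\notin\fa\fp$ for all $\fp\in\cQ$, then $\lambda(y)=G$.
Moreover $G\gg\theta n$, where $\theta:=\prod_{\fp\mid W}(1-q^{-\deg\fp})$.
\end{lemma}

\begin{proof}
For such $y$ we have $e_\fd(y)=\rho_\fd$ for all $\fd\in\cI$, which gives the first claim.
Since $\rho_\fp=\sum_{i\ge1}q^{-i\deg\fp}$, the number $G$ is at least the sum of $q^{-\deg\fb}$ over all ideals $\fb$ coprime to $W$ of degree at most $R$.
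Restoring the primes dividing $W$ and the points of $\Sigma$, we obtain
\[
G\,\theta^{-1}\prod_{v\in\Sigma}(1-q^{-\deg v})^{-1}\ \ge\sum_{Z\ge0,\ \deg Z\le R}q^{-\deg Z},
\]
where $Z$ runs over divisors on $C$.
Fix $v\in\Sigma$.
If $j=i\deg v\ge2g$, then by \eqref{eq:RR} at least $q^{j-g}$ effective divisors of degree $j$ are linearly equivalent to $iv$.
So the right-hand side is $\gg R\gg n$.
\end{proof}

\subsection{The expansion}

\begin{lemma}\label{lem:expansion}
We have $\lambda=\sum_\fc c_\fc e_\fc$, where $\fc$ runs over products of distinct primes of $\cQ$ with $\deg\fc\le2R$, and where $c_\cO=1$ and $|c_\fc|\le3^{\#\fc}$.
\end{lemma}

\begin{proof}
Since $e_\fp^2=\rho_\fp+(\rho_\fp-1)e_\fp$, for $\fd,\fd'\in\cI$ we have
\[
e_\fd e_{\fd'}=\sum_{\fu\fu'=\gcd(\fd,\fd')}\rho_\fu\prod_{\fp\mid\fu'}(\rho_\fp-1)\cdot e_{\lcm(\fd,\fd')/\fu}.
\]
Sum over $\fd,\fd'$ and collect the terms with $\lcm(\fd,\fd')/\fu=\fc$.
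For each $\fu\in\cI$ there are at most $3^{\#\fc}$ of them, because $\fd/\fu$ and $\fd'/\fu$ have least common multiple $\fc$.
Each has a coefficient of absolute value at most $\rho_\fu$.
Hence the total coefficient is at most $3^{\#\fc}G$ in absolute value.
For $\fc=\cO$ we must have $\fd=\fd'=\fu$, and the total is exactly $G$.
\end{proof}

\subsection{Correlations}\label{sec:correlation}

\begin{proposition}\label{prop:correlation}
Uniformly for $j\le m$ and $h_1,\dots,h_j\in\fa_{\le N}$, we have
\[
\E\Bigl(\prod_{i=1}^j\lambda(y+h_i)\Bigm|y\in V\Bigr)=
\begin{cases}1+o(1)&\text{if the $h_i$ are distinct},\\ O(n^{O(1)})&\text{in any case.}\end{cases}
\]
\end{proposition}

\begin{proof}
Expand each factor by Lemma \ref{lem:expansion}, and consider the term indexed by $(\fc_1,\dots,\fc_j)$.
The ideal $\lcm(\fc_1,\dots,\fc_j)$ is coprime to $W$ and has degree at most $2mR=n/2$.
By Lemma \ref{lem:algebra}(1) with $\fb=W\cO$ and the Chinese remainder theorem, the classes of $y\in V$ in $\fa/\fa\fp$, for the primes $\fp$ dividing this ideal, are uniform and independent.
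So the term equals
\[
\prod_ic_{\fc_i}\prod_{\fp\in\cQ}\mu_\fp(I_\fp),\qquad
I_\fp:=\{i\mid\fp\text{ divides }\fc_i\},\quad
\mu_\fp(I):=\E\Bigl(\prod_{i\in I}e_\fp(y+h_i)\Bigm|y\in\fa/\fa\fp\Bigr).
\]
Its absolute value is at most $\prod_\fp3^{|I_\fp|}|\mu_\fp(I_\fp)|$, and it equals $1$ when all $I_\fp$ are empty.
The sets $I_\fp$ determine the $\fc_i$, and $\sum_I3^{|I|}\le4^m$.
Therefore the average in question differs from $1$ by at most
\begin{equation}\label{eq:error}
\prod_{\fp\in\cQ}(1+4^m\eta_\fp)-1\le\exp\Bigl(4^m\sum_{\fp\in\cQ}\eta_\fp\Bigr)-1,
\qquad\text{where }\eta_\fp:=\max_{I\ne\varnothing}|\mu_\fp(I)|.
\end{equation}
We always have $\eta_\fp\le\E|e_\fp|=2q^{-\deg\fp}\le2\rho_\fp$.
By \eqref{eq:rho}, this proves the second estimate.

Now let the $h_i$ be distinct.
Call $\fp\in\cQ$ \emph{good} if they remain distinct in $\fa/\fa\fp$.
We have $\mu_\fp(I)=0$ when $|I|=1$.
If $\fp$ is good and $I$ contains two indices $i\ne i'$, then
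\[
|\mu_\fp(I)|\le\E\,|e_\fp(y+h_i)e_\fp(y+h_{i'})|\le2q^{-\deg\fp}\rho_\fp+\rho_\fp^2\le3\rho_\fp^2 .
\]
A prime of $\cQ$ that is not good has degree greater than $z$ and divides one of the ideals $(h_i-h_{i'})\fa^{-1}$ with $i\neq i'$.
By Lemma \ref{lem:algebra}(2) there are at most $m^2n/z$ such primes.
Hence, by \eqref{eq:rho} and \eqref{eq:z},
\[
\sum_{\fp\in\cQ}\eta_\fp\le3q^{-z}\sum_{\fp\in\cQ}\rho_\fp+\frac{2m^2n}{zq^z}=o(1),
\]
and \eqref{eq:error} gives the first estimate.
\end{proof}

\section{Counting primes and the end of the proof}\label{sec:end}

Let $\ff\subset\cO$ be a non-zero ideal.
The ray class group $\Pic(C,\ff)$ is the group of divisors on $C$ with support disjoint from $\ff$, modulo the divisors of rational functions congruent to $1$ modulo $\ff$.
Its degree zero part has finite order $h_\ff$.

\begin{theorem}[Chebotarev's theorem for ray classes]\label{thm:Cheb}
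Every class of degree $n\ge1$ in $\Pic(C,\ff)$ contains $q^n/(h_\ff n)+O_{C,\ff}(q^{n/2})$ closed points of $C$.
\end{theorem}

This standard statement is \cite[Theorem 9.13B]{Rosen}, applied to the geometric abelian extension that class field theory attaches to the quotient of $\Pic(C,\ff)$ by a class of degree one.

\begin{corollary}\label{cor:count}
If $\ff$ is coprime to $\fa$, then $(\cP_\fa)_{\le N}$ has $\gg q^n/n$ elements congruent to $1$ modulo $\ff$.
\end{corollary}

\begin{proof}
A closed point $\fp$ in the class of $E_N$ can be written as $\fp=\dv\alpha+E_N$ with $\alpha\equiv1$ modulo $\ff$.
Then $\alpha\in L(E_N)=\fa_{\le N}$.
For large $n$ the point $\fp$ lies outside $\Sigma$, so $\alpha\cO=\fa\fp$.
Different points give different elements $\alpha$.
\end{proof}

\subsection{Proof of the main theorem}

By Corollary \ref{cor:count} with $\ff=\cO$, Theorem \ref{thm:main} follows from the next statement.

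\begin{theorem}\label{thm:count}
The conclusion of Theorem \ref{thm:main} holds for every $A\subset\cP_\fa$ such that $|A_{\le N}|\gg q^n/n$ for an unbounded set of $N$.
\end{theorem}

\begin{proof}
Let $N$ tend to infinity in this set.
Enlarging $S$, we may assume $k=|S|\ge2$.
Take $m$ from \eqref{eq:m}, and $z,W,V,R,\lambda,G,\theta$ from \S\ref{sec:weight}.
Let
\[
X:=\{W\cdot P(t)\mid P\text{ a polynomial over $\Fp$ of degree less than }q^z\}.
\]
This group has order $p^{q^z}$, which grows faster than any power of $n$.
For $a\in X$ and $s\in S$ we have $as\in W\fa$ and $\|as\|\le\|t\|^{3q^z}\|s\|\le N$, because $q^z=o(\log N)$.
Thus $XS\subset V$.

\emph{Choice of a coset.}
Let $A'$ be the set of $\alpha\in A_{\le N}$ for which the prime $\alpha\fa^{-1}$ has degree greater than $R$.
By Lemma \ref{lem:algebra}(2) and (3), we have discarded only $O(n^{|\Sigma|}q^R)$ elements, so $|A'|\gg q^n/n$.
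The primes of $\cQ$ and the primes dividing $W$ all have degree at most $R$.
Hence $A'$ is disjoint from $\fa\fp$ for each such prime $\fp$.
In particular $\lambda=G$ on $A'$.

By Lemma \ref{lem:algebra}(1) we have $\fa_{\le N}/V\cong\fa/W\fa$.
So the elements of $\fa_{\le N}$ outside $\bigcup_{\fp\mid W}\fa\fp$ form a union of cosets of $V$, of total size $\theta q^{n+1-g}$.
In one of these cosets, say $b+V$, the set $A'$ has density $\gg1/(\theta n)$.
For $y\in V$ put
\[
\nu(y):=\lambda(b+y),\qquad f(y):=G\cdot1_{A'}(b+y).
\]
Then $0\le f\le\nu$.
By Lemma \ref{lem:G}, we have $\E f\ge\delta$ for some $\delta>0$ independent of $N$.

\emph{Pseudorandomness.}
Let $\ell_1,\dots,\ell_j$ be distinct forms with $j\le m$.
Since $\cO$ is a domain, two of them agree at a random $x\in X^d$ with probability at most $1/|X|$.
For each $x$, apply Proposition \ref{prop:correlation} with $h_i=b+\ell_i(x)$.
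The average in Definition \ref{def:pseudo} is then $1+o(1)+O(n^{O(1)}/|X|)=1+o(1)$.

\emph{Conclusion.}
Theorem \ref{thm:Sz} gives $T(f,\dots,f)>\gamma(k,\delta)$.
The terms with $a=0$ contribute at most $\E(\nu^k)/|X|$, which is $o(1)$ by Proposition \ref{prop:correlation}.
Hence $b+y+aS\subset A'$ for some $y\in V$ and some non-zero $a\in X\subset\Fp[t]$.
\end{proof}

\subsection{Rings that are not normal}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The normalization $\cO$ of $\cO_0$ is a Dedekind domain finite over $\cO_0$.
So some non-zero ideal $\ff$ of $\cO$ is contained in $\cO_0$.
Let $A:=\cP_\cO\cap(1+\ff)$, a subset of $\cO_0$.
If $\alpha\in A$ and $x\in\cO$ satisfy $\alpha x\in\cO_0$, then $x=\alpha x-(\alpha-1)x\in\cO_0$.
Thus $\alpha\cO_0=\alpha\cO\cap\cO_0$ is a prime ideal, and $A$ consists of prime elements of $\cO_0$.
By Corollary \ref{cor:count} with $\fa=\cO$, Theorem \ref{thm:count} applies to $A$.
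It remains to take for $S$ a vector subspace of $\cO$ of the required dimension.
\end{proof}

\end{document}
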